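\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\arcosh}{arcosh}

\newcommand{\G}{\mathcal G}

\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic sectors and systoles]{Hyperbolic sectors and the
systolic ratio of surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of M.~Gromov's asymptotic systolic inequality
for surfaces, with the constant~$\frac{1}{\pi}$ due to M.~Katz and
S.~Sabourau.  Consider the geodesic arcs of the conformal hyperbolic
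metric which issue from a given point and are shorter, in the original
metric, than half its systole.  They sweep out an embedded region.
Computing the hyperbolic area of this region shows that such arcs are
rare, and the theorem follows by taking an average.  No entropy,
extremal metric, or area estimate for metric balls is needed.  A
variant recovers the recent result that every surface of negative
Euler characteristic is Loewner.
\end{abstract}

\maketitle

\tableofcontents

\section{Hyperbolic area and systole}
\label{s:intro}

The systole of a hyperbolic surface is at most logarithmic in the
genus, because an embedded disk cannot have more area than the whole
surface.  The point of this note is that the same reasoning applies to
an arbitrary metric, once the disk is replaced by a sector.

We first fix the notation and describe the known proofs.  The
statements are collected in Section~\ref{s:results}.

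All manifolds are closed and connected, and all metrics are smooth and
Riemannian.  If $M$ is an $n$-manifold which is not simply connected,
the systole~$\sys(\G)$ of a metric~$\G$ on~$M$ is the least length of
a noncontractible loop.  The systolic ratio of~$\G$ and the optimal
systolic ratio of~$M$ are
\begin{equation}
\SR(M,\G)=\frac{\sys(\G)^n}{\vol(\G)}, \qquad
\SR(M)=\sup_{\G}\,\SR(M,\G).
\end{equation}
For the torus, C.~Loewner found the value~$\frac{2}{\sqrt3}$,
see~\cite{Pu}.  A surface~$M$ with $\SR(M)\leq\frac{2}{\sqrt3}$ is
called \emph{Loewner}.

Let $M_g$ be the orientable surface of genus~$g$.
M.~Gromov~\cite{Gr} proved that $\SR(M_g)=O(\log^2 g/g)$, and
F.~Balacheff~\cite{Ba} gave a second proof using graphs.  M.~Katz and
S.~Sabourau~\cite{KS05} obtained the asymptotic
constant~$\frac1\pi$.  They pass to an extremal, or suitably regular,
metric, for which Gromov's area bounds for disks are available.  They
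then estimate its volume entropy from above by packing disks and
counting loops, and compare the result with A.~Katok's lower bound for
the entropy~\cite{Ka}.

Another route opened in 2026.  Using uniformization, O.~Chodosh and
N.~Vikman \cite[Theorem~4]{CV} proved that if $g\geq2$ and
$\area(M_g,\G)=4\pi(g-1)$, then for each~$r>0$ the universal cover
contains a ball of radius~$r$ and area at least $2\pi(\cosh r-1)$.
Q.~Li~\cite{Li} deduced the inequality
\begin{equation}
\label{e:li}
\SR(M_g)\leq\frac{\arcosh^2(2g-1)}{\pi(g-1)},
\end{equation}
which again yields the constant~$\frac1\pi$.

Both routes require a lower bound for the $\G$-area of $\G$-balls.  We
avoid this by measuring only \emph{lengths} with~$\G$.  The embedded
region is measured with the conformal \emph{hyperbolic} metric, for
which its area is given by polar coordinates.  We need only
uniformization, the Gauss--Bonnet formula, and the invariance of the
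Liouville measure, all of which already underlie Katok's inequality.

Section~\ref{s:sector} contains the sector estimate, and
Section~\ref{s:genus} derives the asymptotic bound from it.  These two
sections form the complete proof.  Section~\ref{s:loewner} treats
small genus by a variant of the argument, which is carried over to
higher dimension in Section~\ref{s:higher}.

\section{Statement of the results}
\label{s:results}

Our main estimate depends on one parameter, the radius of a sector.

\begin{proposition}
\label{p:sector}
Let $M$ be a surface of Euler characteristic $-k<0$.  If $L>0$ and
$\cosh L-1>k$, then
\begin{equation}
\label{e:sector}
\SR(M)\leq\frac{2L^2}{\pi k}
\left(1-\frac{k}{\cosh L-1}\right)^{-2}.
\end{equation}
\end{proposition}

Choosing $L$ slightly larger than $\log k$ gives the main theorem
of~\cite{KS05}.

\begin{theorem}[Katz--Sabourau]
\label{t:main}
As $g\to\infty$, we have
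\begin{equation}
\label{e:main}
\SR(M_g)\leq(1+o(1))\,\frac{\log^2 g}{\pi g}.
\end{equation}
\end{theorem}

Letting the radius depend on the direction, we recover~\eqref{e:li}
as well, without the ball comparison theorem.

\begin{theorem}[Chodosh--Vikman, Li]
\label{t:explicit}
If $M$ is a surface of Euler characteristic $-k<0$, orientable or not,
then
\begin{equation}
\label{e:explicit}
\SR(M)\leq\frac{2\arcosh^2(1+k)}{\pi k}.
\end{equation}
\end{theorem}

Neither theorem is new; the nonorientable case of~\eqref{e:explicit}
also follows from~\cite{CV}, applied to the orientable double cover.
What is offered here is a simpler proof.

\section{Sector estimate}
\label{s:sector}

Let $\G$ be a metric on a surface~$M$ with $\chi(M)=-k<0$.  By
uniformization, $\G=f^2\G_0$, where $f$ is a smooth positive function
and $\G_0$ has curvature~$-1$.  By the Gauss--Bonnet formula,
$\area(\G_0)=2\pi k$.  Rescale~$\G$ so that it also has area~$2\pi k$,
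and put $s=\sys(\G)$.  Then
\begin{equation}
\label{e:ratio}
\SR(M,\G)=\frac{s^2}{2\pi k}.
\end{equation}

Geodesics, angles and exponential maps will always be those of~$\G_0$.
Let $UM$ be its unit tangent bundle and $\phi_t$ its geodesic flow.
The Liouville probability measure~$\mu$ on~$UM$ is obtained by
choosing a point~$x$ uniformly for the hyperbolic area, and then a
direction in~$U_xM$ uniformly for the angle.  It is preserved
by~$\phi_t$.  Viewing $f$ as a function on~$UM$, we have, by the
Cauchy--Schwarz inequality,
\begin{equation}
\label{e:mean}
\int_{UM}f\,d\mu\leq\left(\int_{UM}f^2\,d\mu\right)^{1/2}
=\left(\frac{\area(\G)}{\area(\G_0)}\right)^{1/2}=1.
\end{equation}
The geodesic arc with initial vector~$v\in UM$ and hyperbolic
length~$t$ has $\G$-length
\[
\ell(v,t)=\int_0^t f(\phi_u v)\,du.
\]

Recall that $\exp_x\colon T_xM\to M$ is the universal covering.  We
give $T_xM$ the pullback of~$\G_0$, which is
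$dt^2+\sinh^2t\,d\theta^2$ in polar coordinates.

\begin{lemma}
\label{l:embed}
For each $x\in M$, the open set
\[
\Omega_x=\left\{tv \;\middle|\; v\in U_xM,\ t\geq0,\
\ell(v,t)<\tfrac s2\right\}\subset T_xM
\]
has hyperbolic area at most~$2\pi k$.
\end{lemma}

\begin{proof}
Suppose that distinct points $w,w'\in\Omega_x$ have the same image
under~$\exp_x$.  The broken line from~$w$ to~$0$ to~$w'$ projects to a
loop of $\G$-length less than~$s$.  This loop is noncontractible,
since its lift is not closed, a contradiction.  Thus the local
isometry~$\exp_x$ maps $\Omega_x$ injectively into~$(M,\G_0)$, which
has area~$2\pi k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sector}]
Call a vector $v\in UM$ \emph{short} if $\ell(v,L)<\frac s2$.  Let
$\theta_x$ be the angular measure of the set of short vectors at~$x$.
The sector of radius~$L$ over this set lies in~$\Omega_x$ and has area
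$\theta_x(\cosh L-1)$.  By Lemma~\ref{l:embed},
\[
\frac{\theta_x}{2\pi}\leq\frac{k}{\cosh L-1}
\qquad\text{for all } x\in M.
\]
Hence the short vectors have $\mu$-measure at most $k/(\cosh L-1)$.
Every other vector satisfies $\ell(v,L)\geq\frac s2$.  Using the
invariance of~$\mu$ and~\eqref{e:mean}, we obtain
\begin{equation}
\label{e:average}
\frac s2\left(1-\frac{k}{\cosh L-1}\right)
\leq\int_{UM}\ell(v,L)\,d\mu
=L\int_{UM}f\,d\mu\leq L.
\end{equation}
Together with~\eqref{e:ratio}, this proves~\eqref{e:sector}.
\end{proof}

\begin{remark}
For $f\equiv1$, Lemma~\ref{l:embed} is the classical disk argument,
see \cite[Lemma~5.2.1]{Bu}.  Averaging $\G$-lengths over the geodesics
of a conformal metric of constant curvature, and then applying
Cauchy--Schwarz, is Loewner's method.  Its use with the hyperbolic
geodesic flow is due to Katok~\cite{Ka}, and \eqref{e:average} may be
viewed as his argument stopped at the finite time~$L$.  A different
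Liouville average, for nonpositively curved metrics, appears
in~\cite{KS24}.  Our comparison with~\cite{CV} rests on the statement
proved there rather than on the details of its proof, and we do not
claim that the two arguments have no step in common.
\end{remark}

\section{Systolic ratio in large genus}
\label{s:genus}

It remains to choose the radius.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $k\geq3$, define $L>0$ by $\cosh L-1=k\log k$, which exceeds~$k$.
Since $e^L\leq2\cosh L$, inequality~\eqref{e:sector} gives
\[
\SR(M)\leq\frac{2}{\pi k}
\left(\frac{\log(2+2k\log k)}{1-1/\log k}\right)^{2}
=(1+o(1))\,\frac{2\log^2k}{\pi k}
\]
as $k\to\infty$.  For $M=M_g$ we have $k=2g-2$, and \eqref{e:main}
follows.
\end{proof}

\begin{remark}
The order of growth in~\eqref{e:main} cannot be improved.  The
arithmetic surfaces of P.~Buser and P.~Sarnak~\cite{BS} show that the
constant~$\frac1\pi$ cannot be replaced by any number
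below~$\frac{4}{9\pi}$.
\end{remark}

\section{Which surfaces are Loewner?}
\label{s:loewner}

In small genus, too much is lost by discarding the short vectors
in~\eqref{e:average}.  Instead, we follow each geodesic until its
$\G$-length reaches~$\frac s2$.  We keep the notation of
Section~\ref{s:sector}.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Define a continuous positive function~$\tau$ on~$UM$ by
$\ell(v,\tau(v))=\frac s2$.  In polar coordinates,
Lemma~\ref{l:embed} reads
\[
\int_{U_xM}(\cosh\tau-1)\,d\theta\leq2\pi k.
\]
Since $\cosh$ is convex and increasing on $[0,\infty)$, Jensen's
inequality yields
\begin{equation}
\label{e:jensen}
\frac{1}{2\pi}\int_{U_xM}\tau\,d\theta\leq R:=\arcosh(1+k)
\qquad\text{for all } x\in M.
\end{equation}

Fix $t>0$.  The involution $v\mapsto-\phi_tv$ of~$UM$ exchanges the
two ends of a geodesic arc of hyperbolic length~$t$.  It
preserves~$\mu$, because both $\phi_t$ and $v\mapsto-v$ do.  It also
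preserves $\ell(\cdot,t)$, and hence the set
$\{\tau>t\}=\{\ell(\cdot,t)<\frac s2\}$.  Therefore,
\[
\int_{\{\tau>t\}}f(\phi_tv)\,d\mu=\int_{\{\tau>t\}}f(v)\,d\mu.
\]
Integrate over $t\in(0,\infty)$ and apply Fubini's theorem.  The left
side becomes $\int\ell(v,\tau(v))\,d\mu=\frac s2$, and the right side
becomes $\int f\tau\,d\mu$.  As $f$ is constant on each
fiber~$U_xM$, inequalities \eqref{e:jensen} and~\eqref{e:mean} give
\begin{equation}
\label{e:kac}
\frac s2=\int_{UM}f\tau\,d\mu\leq R\int_{UM}f\,d\mu\leq R.
\end{equation}
Now \eqref{e:explicit} follows from~\eqref{e:ratio}.
\end{proof}

\begin{remark}
The equality in~\eqref{e:kac} is a form of the standard fact that,
when the flow is reparametrized by $\G$-length, it preserves the
measure~$f\mu$.
\end{remark}

\begin{corollary}
Every surface of negative Euler characteristic is Loewner.
\end{corollary}

\begin{proof}
With $R=\arcosh(1+k)$, the bound~\eqref{e:explicit} equals
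$\frac2\pi R^2/(\cosh R-1)$.  The power series of $\cosh$ shows that
this decreases with~$R$, so the worst case is $k=1$.  There $R<1.32$,
and $\frac2\pi(1.32)^2<1.11<\frac{2}{\sqrt3}$.
\end{proof}

For orientable surfaces, this was proved in genus at least~$20$
in~\cite{KS05}, in genus~$2$ in~\cite{KS06}, in genus $18$ and~$19$
in~\cite{LS}, and in general in~\cite{Li}.  See also the note ending
the introduction of~\cite{KS26}.

\section{Conformal metrics in higher dimension}
\label{s:higher}

Without uniformization, the method covers only the conformal class of
a hyperbolic metric.  In particular, it does not address the
isoembolic inequality of~\cite{KS05}.  Denote by~$b_n(t)$ the volume
of a ball of radius~$t$ in hyperbolic $n$-space.

\begin{proposition}
Let $(M,\G_0)$ be a hyperbolic $n$-manifold of volume~$V$, where
$n\geq2$, and define $R$ by $b_n(R)=V$.  If $\G$ is conformal
to~$\G_0$, then
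\begin{equation}
\SR(M,\G)\leq\frac{(2R)^n}{V}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\G=f^2\G_0$, scaled to have volume~$V$, and define $s$, $\mu$,
$\Omega_x$ and~$\tau$ as before.  Then $\int f^n\,d\mu=1$, so
$\int f\,d\mu\leq1$ by H\"older's inequality.  The proof of
Lemma~\ref{l:embed} shows that $\Omega_x$ has volume at most~$V$.  In
polar coordinates, this volume is the mean of~$b_n(\tau)$
over~$U_xM$.  The derivative of~$b_n$ is a positive multiple of
$\sinh^{n-1}$, so $b_n$ is convex and increasing.  Hence the mean
of~$\tau$ over~$U_xM$ is at most~$R$.  The derivation
of~\eqref{e:kac} now applies unchanged and gives $s\leq2R$.
\end{proof}

\end{document}
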